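\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\F}{\mathcal F}
\newcommand{\Sch}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\Oo}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\uo}{\underline\omega}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Pseudo-differential operators in the Dunkl setting]
{Pseudo-differential operators, symbolic calculus, sharp G\aa rding inequality
and the critical order on $L^p$ in the Dunkl setting}
\author{Claude}
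\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35S05; Secondary 42B20, 42B25, 33C52}
\keywords{Dunkl transform, symbolic calculus, Calder\'on--Vaillancourt theorem,
G\aa rding inequality, Littlewood--Paley theory}

\begin{abstract}
We construct a pseudo-differential calculus for the Dunkl transform of an arbitrary
finite reflection group with nonnegative multiplicity. No invariance is imposed on the
symbols. We prove the Calder\'on--Vaillancourt theorem, with a constant independent of
the multiplicity, and the sharp G\aa rding inequality. Then, for all $0\le\rho\le1$,
$0\le\delta<1$ and $1<p<\infty$, we determine exactly the orders $m$ for which all
operators with symbols in $S^m_{\rho,\delta}$ are bounded on $L^p$. As an application,
we obtain $L^p$ regularity for elliptic Dunkl equations with variable coefficients.
The main tools are almost orthogonal estimates in the orbit distance, a commutation
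lemma and a Littlewood--Paley embedding.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Pseudo-differential operators are the standard means of passing from constant to
variable coefficients in Fourier analysis. For the Dunkl transform two things stand in
their way. The Dunkl kernel is not multiplicative and in general has no explicit formula,
and the Dunkl operators do not obey the usual Leibniz rule. We get around both by
measuring the smoothness of symbols in the Euclidean metric and the decay of operators in
the distance between orbits. This gives a symbolic calculus, the $L^2$ theory and the
sharp $L^p$ theory for every finite reflection group.

\subsection{Background and questions in the Dunkl setting}

Let $R\subset\R^N$ be a root system with $|\alpha|^2=2$ for all $\alpha\in R$, and let
$R_+$ be a positive subsystem. We write $\alpha(x)=\langle\alpha,x\rangle$ and
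$\sigma_\alpha x=x-\alpha(x)\alpha$. The group $G$ generated by the $\sigma_\alpha$ acts
on functions by $gf=f\circ g^{-1}$. The orbit distance is
$d(x,y)=\min_{g\in G}|x-gy|$. Fix a $G$-invariant function $\kappa\ge0$ on $R$ and put
\[
d\omega=c_\kappa\prod_{\alpha\in R}|\alpha(x)|^{\kappa(\alpha)}dx,\qquad
\NN=N+\sum_{\alpha\in R}\kappa(\alpha),
\]
where $c_\kappa$ is chosen so that $\int e^{-|x|^2/2}d\omega=1$. Lebesgue norms, inner
products of functions and adjoints refer to $\omega$. The Dunkl operators \cite{D} are
\[
T_v=\partial_v+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha(v)\Theta_\alpha,\qquad
\Theta_\alpha f(x)=\frac{f(x)-f(\sigma_\alpha x)}{\alpha(x)}.
\]
They commute and are skew-symmetric on the Schwartz space $\Sch$. Put $T_l=T_{e_l}$,
$\Delta_\kappa=\sum_lT_l^2$ and $\Lambda=I-\Delta_\kappa$.

The Dunkl kernel is the entire function with $T^x_vE(x,y)=\langle v,y\rangle E(x,y)$ and
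$E(0,y)=1$. It satisfies $E(x,y)=E(y,x)=E(gx,gy)$ and $E(zx,y)=E(x,zy)$ for
$z\in\mathbb C$. For real $x,\xi$ we have $\overline{E(ix,\xi)}=E(-ix,\xi)$ and
$|\partial_x^\mu E(ix,\xi)|\le|\xi|^{|\mu|}$. The Dunkl transform
\[
\F f(\xi)=\int E(-ix,\xi)f(x)\,d\omega(x)
\]
is unitary on $L^2$, preserves $\Sch$, and satisfies $\F^{-1}f(x)=\F f(-x)$.
See \cite{dJ,R} for these facts.

Throughout the paper $0\le\rho\le1$, $0\le\delta<1$ and
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. H\"ormander's class $S^m_{\rho,\delta}$ consists
of the smooth functions $a$ for which all the seminorms
\[
\|a\|_{(k)}=\max_{|\mu|+|\beta|\le k}\sup_{x,\xi}\,
\langle\xi\rangle^{-m-\delta|\mu|+\rho|\beta|}|\partial_x^\mu\partial_\xi^\beta a(x,\xi)|
\]
are finite. The derivatives here are the ordinary ones. The \emph{Dunkl
pseudo-differential operator} with symbol $a$ is
\[
a(x,D)f(x)=\int a(x,\xi)E(ix,\xi)\F f(\xi)\,d\omega(\xi),\qquad f\in\Sch.
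\]

Let us recall the case $\kappa=0$. The calculus of these classes and the sharp
G\aa rding inequality are due to H\"ormander \cite{H1,H2}. Calder\'on and Vaillancourt
\cite{CV} proved $L^2$ boundedness for $S^0_{\rho,\rho}$, $\rho<1$, and Hounie \cite{Ho}
reached the critical order for $\delta>\rho$. On $L^p$, Fefferman \cite{F} obtained the
critical order $-N(1-\rho)|1/p-1/2|$ for $\delta<\rho$. For $\delta>\rho$ see \cite{AH}
and, when $p>2$, \cite{W}.

For $\kappa\neq0$, the results on variable coefficients that we know of rely on the
explicit formulas available in rank one. Dachraoui \cite{Da} studied the operators
$a(x,D)$ on the line. Abdelkefi, Amri and Sifi \cite{AAS} proved $L^p$ boundedness there
for a class of symbols of order zero. Amri, Mustapha and Sifi \cite{AMS} proved a
Calder\'on--Vaillancourt theorem on the line, together with further $L^p$ bounds.

For general $G$, the constant coefficient theory is well developed. Dziuba\'nski and Hejna
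\cite{DH} proved a H\"ormander multiplier theorem, and Chang, Li, Wen and Wu \cite{CLWW}
lowered its smoothness threshold to $\NN/2$. Brennecken \cite{B} proved elliptic
regularity for polynomials in the Dunkl operators.

This leaves three questions for a general reflection group. Is there a symbolic calculus
for the operators $a(x,D)$? Do the Calder\'on--Vaillancourt theorem and the sharp
G\aa rding inequality hold? What is the critical order on $L^p$? We settle all three.

\subsection{Statement of main results}

\subsubsection{Symbolic calculus}
Reflections appear already in the commutators $[T_l,x_k]$, so we include them in the
calculus.

\begin{definition}
Let $\Psi^{-\infty}$ be the set of linear maps $K:\Sch\to\Sch$, with a formal adjoint
$K^*:\Sch\to\Sch$, such that $\Lambda^nK\Lambda^n$ is bounded on $L^p$ for all integers
$n\ge0$ and all $1<p<\infty$. Let $\Psi^m=\Psi^m_{\rho,\delta}$ be the set of operators
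\[
\sum_{g\in G}a_g(x,D)\,g+K,\qquad a_g\in S^m_{\rho,\delta},\quad K\in\Psi^{-\infty}.
\]
\end{definition}

\begin{theorem}\label{calculus}
Suppose $\eta=\rho-\delta>0$. Then $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$ and
$(\Psi^m)^*=\Psi^m$. If $a\in S^m_{\rho,\delta}$ and $b\in S^{m'}_{\rho,\delta}$, then
$a(x,D)^*-\bar a(x,D)\in\Psi^{m-\eta}$, and modulo $\Psi^{m+m'-2\eta}$,
\begin{equation}\label{product}
a(x,D)b(x,D)\equiv(ab-i\nabla_\xi a\cdot\nabla_xb)(x,D)
-i\sum_{\alpha\in R_+}\kappa(\alpha)\,c_\alpha(x,D)\,\sigma_\alpha,
\end{equation}
where $c_\alpha(x,\xi)=(\Theta^\xi_\alpha a)(x,\xi)\,(\Theta^x_\alpha b)(x,\sigma_\alpha\xi)$.
\end{theorem}

\subsubsection{Calder\'on--Vaillancourt theorem and sharp G\aa rding inequality}
Write $t_+=\max(t,0)$.

\begin{theorem}\label{CV}
Let $m=-\frac N2(\delta-\rho)_+$. There are $C$ and $k$, depending only on
$N,\rho,\delta$, such that for all $a\in S^m_{\rho,\delta}$,
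\[
\|a(x,D)f\|_2\le C|G|^{1/2}\|a\|_{(k)}\|f\|_2.
\]
In particular, the bound is independent of $\kappa$.
\end{theorem}

\begin{theorem}\label{Garding}
Suppose $\delta<\rho$, $a\in S^{\rho-\delta}_{\rho,\delta}$ and $\re a\ge0$. Then there
is $C$ such that $\re\langle a(x,D)f,f\rangle\ge-C\|f\|_2^2$ for all $f\in\Sch$.
\end{theorem}

\subsubsection{The critical order on $L^p$}
Decompose $\R^N=Y_0\oplus Y_1\oplus\cdots\oplus Y_{\bar\nu}$ orthogonally. Here $Y_0$ is
the fixed space of $G$, and for $\nu\ge1$ the space $Y_\nu$ is spanned by an irreducible
component $R_\nu$ of $R$. Put $N_\nu=\dim Y_\nu$, $\gamma_0=0$ and
$\gamma_\nu=\sum_{\alpha\in R_\nu}\kappa(\alpha)$, so that $\NN=N+\sum_\nu\gamma_\nu$.
With $\theta_p=(1-\rho)|\frac1p-\frac12|$, define
\[
m_p=\begin{cases}
-\NN\theta_p-\dfrac N2(\delta-\rho)_+,&1<p\le2,\\[8pt]
-N\theta_p-\displaystyle\sum_{\nu=0}^{\bar\nu}
\max\Big\{\gamma_\nu\theta_p,\ \frac{N_\nu}p(\delta-\rho)_+\Big\},&2\le p<\infty.
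\end{cases}
\]

\begin{theorem}\label{Lp}
Let $1<p<\infty$. The operator $a(x,D)$ is bounded on $L^p$ for every
$a\in S^m_{\rho,\delta}$ if and only if $m\le m_p$.
\end{theorem}

For $\delta\le\rho$ the critical order is $-\NN\theta_p$, which is Fefferman's order with
$N$ replaced by $\NN$. For $\delta>\rho$ both dimensions enter, and for $p>2$ they
compete. For instance, if $R$ is irreducible and spans $\R^N$, then for $p\ge2$,
\[
m_p=-\max\Big\{\NN\theta_p,\ N\theta_p+\frac Np(\delta-\rho)_+\Big\}.
\]
If moreover $\kappa\neq0$, the loss caused by $\delta>\rho$ disappears for large $p$.
When $\kappa=0$ this loss is present for every finite $p$.

Operators in $\Psi^m$ extend to $\Sch'$ by duality. Let $W^{s,p}=\Lambda^{-s/2}L^p$.

\begin{corollary}\label{elliptic}
Let $1<p<\infty$, and let $a\in S^m_{1,\delta}$ satisfy $|a(x,\xi)|\ge c|\xi|^m$, $c>0$,
for all $x$ and all large $|\xi|$. If $u\in W^{t,p}$ for some $t$ and
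$a(x,D)u\in W^{s,p}$, then $u\in W^{s+m,p}$.
\end{corollary}

This applies to every uniformly elliptic operator $\sum_{|\beta|\le m}c_\beta(x)T^\beta$
whose coefficients are bounded together with all their derivatives, invariant or not.

Section 2 contains the almost orthogonal estimates and the proof of
Theorem~\ref{calculus}. Theorems~\ref{CV} and~\ref{Garding} are proved in Section 3, and
Theorem~\ref{Lp} and Corollary~\ref{elliptic} in Section 4.

\section{Almost Orthogonal Estimates and Symbolic Calculus}

We first list the known estimates that will be used. The volume
$V(x,t)=\omega(B(x,t))$ satisfies
\begin{equation}\label{vol}
V(x,t)\sim t^N\prod_{\alpha\in R}(|\alpha(x)|+t)^{\kappa(\alpha)}.
\end{equation}
Hence, for $0<s<t$,
\begin{equation}\label{doubling}
\Big(\frac ts\Big)^N\lesssim\frac{V(x,t)}{V(x,s)}\lesssim\Big(\frac ts\Big)^{\NN},\qquad
V(x,t)\lesssim\Big(1+\frac{d(x,y)}t\Big)^{\NN}V(y,t).
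\end{equation}
By \cite[Theorem 4.1]{ADH}, the kernel $h_t$ of $e^{t\Delta_\kappa}$ satisfies, for
$0<|x-x'|<\sqrt t$,
\begin{equation}\label{heat}
h_t(x,y)+\frac{\sqrt t}{|x-x'|}|h_t(x,y)-h_t(x',y)|
\lesssim\frac{e^{-c\,d(x,y)^2/t}}{V(x,\sqrt t)}.
\end{equation}
By the multiplier theorem of \cite{DH}, the operator $w(D)=\F^{-1}w\F$ satisfies
\begin{equation}\label{mult}
\|w(D)\|_{p\to p}\le C_p\max_{|\beta|\le\NN+1}\sup_{\xi\ne0}
|\xi|^{|\beta|}|\partial^\beta w(\xi)|,\qquad 1<p<\infty.
\end{equation}
We also need the elementary identities
\begin{gather}
\Theta_\alpha f(x)=\int_0^1(\partial_\alpha f)(x-t\alpha(x)\alpha)\,dt,\qquad
\Theta_\alpha(fu)=f\,\Theta_\alpha u+(\Theta_\alpha f)\,\sigma_\alpha u,\label{theta}\\
T_v(fu)=f\,T_vu+(\partial_vf)u+
\sum_{\alpha\in R_+}\kappa(\alpha)\alpha(v)(\Theta_\alpha f)\,\sigma_\alpha u.\label{leibniz}
\end{gather}

\subsection{Finite propagation and almost orthogonal estimates}

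The \emph{spectrum} of a function will always mean the support of its \emph{classical}
Fourier transform. Finite propagation for hyperbolic Dunkl equations goes back to
\cite{BO,M}. We need the following version in the orbit distance, which we prove by the
Davies--Gaffney method of exponential weights.

\begin{lemma}\label{prop}
Let $w$ be a bounded function with spectrum in $\{|v|\le t\}$, and let $U,U'$ be
measurable sets with $d(U,U')>t$. Then
\[
1_U\,w(D)\,1_{U'}=0\qquad\text{and}\qquad 1_U(D)\,w(x)\,1_{U'}(D)=0.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be real, smooth and $G$-invariant, and bounded together with its derivatives.
For $f\in\Sch$ put $u_s=e^\phi e^{is\langle v,D\rangle}f$. By \eqref{leibniz},
$\partial_su_s=T_vu_s-(\partial_v\phi)u_s$. Since $T_v$ is skew-symmetric, Gronwall's
inequality gives
\[
\|e^\phi e^{i\langle v,D\rangle}e^{-\phi}\|_{2\to2}\le e^{|v|\,\|\nabla\phi\|_\infty}.
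\]
Radial mollification extends this to bounded invariant Lipschitz functions $\phi$. Take
$\phi=\lambda\min\{d(\cdot,U'),d(U,U')\}$ and let $\lambda\to\infty$. We get
$1_Ue^{i\langle v,D\rangle}1_{U'}=0$ whenever $|v|<d(U,U')$.

Now choose $\zeta\in\Sch$ with compact spectrum and $\zeta(0)=1$. For small $\epsilon$,
the Schwartz function $w(\xi)\zeta(\epsilon\xi)$ is an absolutely convergent integral of
exponentials $e^{i\langle v,\xi\rangle}$ with $|v|<d(U,U')$. Letting $\epsilon\to0$ gives
the first identity. The second follows from it, because $\F w(x)\F^{-1}=w(-D)$.
\end{proof}

Let $\A^m$ be the class of smooth amplitudes $A(x,y,\xi)$ with
\[
|\partial^\mu_{x,y}\partial^\beta_\xi A|\le
C_{\mu\beta}\langle\xi\rangle^{m+\delta|\mu|-\rho|\beta|}.
\]
Let $\A_c$ consist of those amplitudes that vanish for large $|\xi|$. For $f\in\Sch$ put
\[
\Op(A)f(x)=\int E(ix,\xi)\Big(\int A(x,y,\xi)E(-iy,\xi)f(y)\,d\omega(y)\Big)d\omega(\xi).
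\]
Integration by parts with $\Lambda^n$ shows that the inner integral is
$O(\langle\xi\rangle^{m-2n(1-\delta)})$ for every $n$. Its $x$-derivatives also decrease
rapidly. Hence $\Op(A)f$ is bounded together with all its derivatives.

Let $\psi_0$ be a smooth, radial, nonincreasing function, equal to $1$ for $|\xi|\le1$
and to $0$ for $|\xi|\ge2$. The preceding bounds are uniform for the amplitudes
$\psi_0(\epsilon\xi)A$, $0<\epsilon<1$. By dominated convergence, it is therefore enough
to verify the identities below for $A\in\A_c$.

\begin{lemma}\label{negative}
If $M>2\NN$ is an integer and $A\in\A^{-M}$, then $\Op(A)$ is bounded on $L^p$ for
$1\le p\le\infty$.
\end{lemma}

\begin{proof}
Put $k_w(x,y)=\int w(\xi)E(ix,\xi)E(-iy,\xi)\,d\omega(\xi)$. The kernel of $\Op(A)$ at
$(x,y)$ is $k_w(x,y)$ with $w=A(x,y,\cdot)$. The classical Littlewood--Paley
decomposition gives $w=\sum_{n\ge0}w_n$, where $w_n$ has spectrum in $\{|v|\le2^n\}$ and
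$|w_n(\xi)|\lesssim2^{-nM}\langle\xi\rangle^{-M}$. By Lemma~\ref{prop}, the continuous
function $k_{w_n}$ vanishes where $d(x,y)>2^n$. Also, by \eqref{heat} and
\eqref{doubling},
\[
\int\langle\xi\rangle^{-M}|E(ix,\xi)|^2d\omega(\xi)
\lesssim\sum_{j\ge0}2^{-jM}h_{4^{-j}}(x,x)\lesssim V(x,1)^{-1}.
\]
The Cauchy--Schwarz inequality now bounds the kernel of $\Op(A)$ by
\[
C\,V(x,1)^{-1/2}V(y,1)^{-1/2}(1+d(x,y))^{-M},
\]
and Schur's test applies by \eqref{doubling}.
\end{proof}

The next lemma is our basic almost orthogonal estimate. The separation of variables by
Fourier series, here and later, follows Coifman and Meyer \cite{CM}.

\begin{lemma}\label{aoe}
Let $U,U'$ be measurable sets contained in cubes of side lengths $r,r'$. Let $\ell>0$ and
let $M\ge1$ be an integer. Suppose that $A\in\A_c$ satisfies
\[
|\partial_x^\mu\partial_y^{\mu'}\partial_\xi^\beta A|\le r^{-|\mu|}(r')^{-|\mu'|}\ell^{|\beta|}
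\qquad\text{for }|\mu|+|\mu'|\le2N+1,\ |\beta|\le M.
\]
Then
\[
\|1_U\Op(A)1_{U'}\|_{2\to2}\le C_{N,M}\big(1+d(U,U')/\ell\big)^{-M}.
\]
If $A$ does not depend on $y$, then $U'$ may be any measurable set.
\end{lemma}

\begin{proof}
Multiply $A$ by cutoffs adapted to the two cubes and expand in a Fourier series in
$(x,y)$. On $U\times U'$ this gives
$A=\sum_{k\in\Z^{2N}}\chi_k(x)\chi'_k(y)w_k(\xi)$, where $|\chi_k|=|\chi_k'|=1$ and
$|\partial^\beta w_k|\le C\langle k\rangle^{-2N-1}\ell^{|\beta|}$ for $|\beta|\le M$. If
$A$ does not depend on $y$, we expand in $x$ only.

It thus suffices to treat a multiplier with $|\partial^\beta w|\le\ell^{|\beta|}$.
Plancherel's theorem gives the bound $1$. If $t=d(U,U')/2>0$, convolution with a kernel
whose classical Fourier transform is $\psi_0(2v/t)$ produces $w'$ with spectrum in
$\{|v|\le t\}$. By Taylor's formula, $\|w-w'\|_\infty\le C_{N,M}(\ell/t)^M$. Apply
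Lemma~\ref{prop} to $w'$ and Plancherel's theorem to $w-w'$.
\end{proof}

\subsection{The commutation lemma}

\begin{lemma}\label{comm}
For $A\in\A^m$ put $A^\alpha(x,y,\xi)=(\Theta^\xi_\alpha A)(x,\sigma_\alpha y,\xi)$. Then
$A^\alpha\in\A^{m-\rho}$ and
\begin{equation}\label{commute}
[x_l,\Op(A)]=i\Op(\partial_{\xi_l}A)+
i\sum_{\alpha\in R_+}\kappa(\alpha)\alpha(e_l)\Op(A^\alpha)\sigma_\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Where $|\alpha(\xi)|\ge\langle\xi\rangle/4$, the estimates for $A^\alpha$ follow by
differentiating the quotient. Elsewhere they follow from the integral in \eqref{theta},
since $\langle\cdot\rangle\sim\langle\xi\rangle$ on the segment from $\xi$ to
$\sigma_\alpha\xi$.

For the identity, write $x_lE(ix,\xi)=-iT^\xi_lE(ix,\xi)$ and integrate by parts in
$\xi$. By \eqref{leibniz},
\[
iT_l^\xi\big(A\,E(-iy,\xi)\big)=(y_lA+i\partial_{\xi_l}A)E(-iy,\xi)
+i\sum_{\alpha\in R_+}\kappa(\alpha)\alpha(e_l)(\Theta^\xi_\alpha A)E(-i\sigma_\alpha y,\xi).
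\]
Replacing $y$ by $\sigma_\alpha y$ in the integrals coming from the last sum gives
\eqref{commute}.
\end{proof}

Let $\Oo^m$ be the linear span of the operators $\Op(A)g$ with $A\in\A^m$ and $g\in G$.
Iterating \eqref{commute} shows that they map $\Sch$ to $\Sch$. We have
\[
g\Op(A)g^{-1}=\Op\big(A(g^{-1}x,g^{-1}y,g^{-1}\xi)\big),\qquad
\Op(A)^*=\Op\big(\overline{A(y,x,\xi)}\big).
\]
By \eqref{leibniz} and the $\sigma_\alpha$-invariance of $\Theta_\alpha^xA$ in $x$, we
also have
\[
T_l\Op(A)=\Op(i\xi_lA+\partial_{x_l}A)+
\sum_{\alpha\in R_+}\kappa(\alpha)\alpha(e_l)\,\sigma_\alpha\Op(\Theta^x_\alpha A).
\]
Consequently
\begin{equation}\label{Oprop}
g\Oo^m=(\Oo^m)^*=\Oo^m,\qquad T_l\Oo^m+\Oo^mT_l\subset\Oo^{m+1}.
\end{equation}

\subsection{Proof of the symbolic calculus}

\begin{proof}[\bf Proof of Theorem \ref{calculus}]
\textbf{Step 1: $\Oo^m\subset\Psi^m$.}
For $A\in\A^m$ write $A^\circ(x,\xi)=A(x,x,\xi)$. Then
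\[
A-A^\circ=\sum_l(y_l-x_l)A_l,\qquad
A_l=\int_0^1(\partial_{y_l}A)(x,x+t(y-x),\xi)\,dt\in\A^{m+\delta}.
\]
Hence
\begin{equation}\label{taylor}
\Op(A)=A^\circ(x,D)-\sum_l[x_l,\Op(A_l)].
\end{equation}
By Lemma~\ref{comm} the last sum lies in $\Oo^{m-\eta}$. We iterate, and for each $g$ we
take an asymptotic sum $a_g\in S^m_{\rho,\delta}$ of the symbols that multiply $g$. Then
$K=\Op(A)-\sum_ga_g(x,D)g$ belongs to $\Oo^{-M}$ for every $M$. By \eqref{Oprop} and
Lemma~\ref{negative}, $K\in\Psi^{-\infty}$.

We record the first two terms. Since $A_l^\circ=(\partial_{y_l}A)^\circ$ and
$\sum_l\alpha(e_l)A_l(x,\sigma_\alpha x,\xi)=(\Theta^y_\alpha A)^\circ(x,\xi)$, we have
\begin{equation}\label{two}
\Op(A)-A^\circ(x,D)+i\,\mathsf C(A)\in\Oo^{m-2\eta},
\end{equation}
where
\[
\mathsf C(A)=\sum_l(\partial_{\xi_l}\partial_{y_l}A)^\circ(x,D)+
\sum_{\alpha\in R_+}\kappa(\alpha)(\Theta^\xi_\alpha\Theta^y_\alpha A)^\circ(x,D)\,\sigma_\alpha.
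\]

\textbf{Step 2: adjoints and remainders.}
Step 1 gives $\Psi^m=\Oo^m+\Psi^{-\infty}$. The assertions on adjoints follow from
\eqref{Oprop} and \eqref{two}. Given $n$, the operator $\Lambda^na(x,D)g\Lambda^{-n'}$
lies in $\Oo^{m+2n-2n'}$, so it is bounded on $L^p$ for large $n'$. As $\Lambda^{-1}$ is
bounded on $L^p$, this gives $\Psi^m\Psi^{-\infty}\subset\Psi^{-\infty}$. Taking
adjoints, $\Psi^{-\infty}\Psi^m\subset\Psi^{-\infty}$.

\textbf{Step 3: products.}
For a symbol $b$ write $\tilde b(x,y,\xi)=b(y,\xi)$. By the definitions,
\begin{equation}\label{leftright}
a(x,D)\Op(\tilde b)=\Op(a\tilde b).
\end{equation}
Every element of $\Psi^{m'}$ is the adjoint of an element of $\Psi^{m'}$, and so has the
form $\sum_g\Op(\tilde b_g)g+K$. Hence \eqref{leftright} and Steps 1 and 2 give
$\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$.

Apply \eqref{two} to $\tilde b$ and to $a\tilde b$. Modulo $\Psi^{m+m'-2\eta}$,
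\[
a(x,D)b(x,D)\equiv(ab)(x,D)-i\,\mathsf C(a\tilde b)+i\,a(x,D)\mathsf C(\tilde b).
\]
In particular, symbols multiply modulo operators whose order is lower by $\eta$. We use
this fact in the last term, and we expand $\mathsf C(a\tilde b)$ by the Leibniz rule and
\eqref{theta}. The terms in which $a$ is not differentiated cancel, and \eqref{product}
remains.
\end{proof}

\section{Calder\'on--Vaillancourt Theorem and Sharp G\aa rding Inequality}

\subsection{Littlewood--Paley decomposition and boundedness on $L^2$}

For $j\ge1$ put $\psi_j(\xi)=\psi_0(2^{-j}\xi)-\psi_0(2^{1-j}\xi)\ge0$. Choose smooth
radial functions $0\le\varphi_j\le1$, $j\ge0$, supported in $\{|\xi|\le3\cdot2^j\}$ and
equal to $1$ within distance $2^{j-2}$ of $\supp\psi_j$. For $j\ge1$ we take
$\varphi_j=\varphi(2^{-j}\cdot)$ with $\varphi=0$ near the origin. We write
$f_j=\varphi_j(D)f$.

Let $a\in S^m_{\rho,\delta}$. Define $a_j$ by applying to $\psi_ja$, in the variable $x$,
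the classical Fourier multiplier $\psi_0(2^{4-j}\cdot)$.

\begin{lemma}\label{freq}
We have $a_j(x,D)=\varphi_j(D)a_j(x,D)\varphi_j(D)$. For $1<p<\infty$ there are $C,k$
such that
\[
\|(\psi_ja-a_j)(x,D)\|_{p\to p}\le C2^{-j}\|a\|_{(k)}.
\]
When $p=2$, they depend only on $N,m,\rho,\delta$.
\end{lemma}

\begin{proof}
A symbol $c$ supported in $\R^N\times\supp\psi_j$ has the Fourier expansion
\begin{equation}\label{series}
\begin{gathered}
c(x,\xi)=\sum_{n\in\Z^N}c_n(x)e^{i2^{-j}\langle n,\xi\rangle}\varphi_j(\xi),\\
\|c_n\|_\infty\le C_M\langle n\rangle^{-M}
\max_{|\beta|\le M}2^{j|\beta|}\|\partial_\xi^\beta c\|_\infty.
\end{gathered}
\end{equation}
The expansion remains valid with the indicator of $\supp\psi_j$ in place of $\varphi_j$.
For $c=a_j$, the functions $c_n$ have spectrum in $\{|v|\le2^{j-3}\}$. The first
assertion thus follows from the second identity of Lemma~\ref{prop}, with
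$U=\{\varphi_j\ne1\}$ and $U'=\supp\psi_j$.

For $c=\psi_ja-a_j$, Taylor's formula in $x$ gives
$|\partial_\xi^\beta c|\le C2^{j(m-M'(1-\delta))}\|a\|_{(M'+|\beta|)}$ for every $M'$.
The second assertion follows from \eqref{series} and \eqref{mult}. For $p=2$ we use
Plancherel's theorem instead of \eqref{mult}.
\end{proof}

Thus, for $f,u\in\Sch$,
\begin{equation}\label{main}
\langle a(x,D)f,u\rangle=\sum_{j\ge0}\langle a_j(x,D)f_j,u_j\rangle
+O\big(\|a\|_{(k)}\|f\|_p\|u\|_{p'}\big).
\end{equation}
Let $\D(t)$ be the family of dyadic cubes of side length $t$, and put
\[
\tau=\max(\rho,\delta),\qquad r_j=2^{-\lfloor j\tau\rfloor},\qquad
\ell_j=2^{-\lfloor j\rho\rfloor}.
\]
Then $2^{-j}\le r_j\le\ell_j\le1$ and $\ell_j/r_j\sim2^{j(\delta-\rho)_+}$. Moreover
\begin{equation}\label{aj}
|\partial_x^\mu\partial_\xi^\beta a_j|\le
C\|a\|_{(|\mu|+|\beta|)}2^{jm}r_j^{-|\mu|}\ell_j^{|\beta|}.
\end{equation}

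\begin{proof}[\bf Proof of Theorem \ref{CV}]
In this proof all constants depend only on $N,\rho,\delta$, and we normalize
$\|a\|_{(k)}=1$ with $k$ large. For $P\in\D(\ell_j)$ let
$P^n=\{y:d(y,P)\le2^n\ell_j\}$. Let $Q\in\D(r_j)$ with $Q\subset P$. Split $f$ over $P^0$
and the sets $P^n\setminus P^{n-1}$. By \eqref{aj}, Lemma~\ref{aoe} with $M=N+1$ and the
Cauchy--Schwarz inequality,
\[
\|a_j(x,D)f\|^2_{L^2(Q)}\le C2^{2jm}\sum_{n\ge0}2^{-n(N+1)}\|f\|^2_{L^2(P^n)}.
\]
Each $P$ contains $(\ell_j/r_j)^N\le C2^{-2jm}$ cubes $Q$, and
$\sum_P1_{P^n}\le C|G|2^{nN}$. Summing gives $\|a_j(x,D)\|_{2\to2}\le C|G|^{1/2}$. Since
$\sum_j\varphi_j^2\le C$, the theorem follows from \eqref{main}.
\end{proof}

\subsection{The sharp G\aa rding inequality}

We use the classical device of taking a square root of the symbol on each dyadic piece.

\begin{proof}[\bf Proof of Theorem \ref{Garding}]
If $a$ is purely imaginary, then $a(x,D)+a(x,D)^*\in\Psi^0$ is bounded on $L^2$ by
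Theorems~\ref{calculus} and~\ref{CV}. So we may assume $a\ge0$. By \eqref{main} and
Lemma~\ref{freq}, it suffices to bound $\re(\psi_ja)(x,D)$ from below uniformly in $j$.

A dilation makes $(\psi_ja)(x,D)$ unitarily equivalent to $c(x,D)$, where
\[
c(x,\xi)=(\psi_ja)(tx,\xi/t),\qquad t=2^{-j(\rho+\delta)/2}.
\]
Call a function \emph{uniform} if it and each of its derivatives are bounded
independently of $j$. The second derivatives of $c$ are uniform. Since $c\ge0$, it follows
that $|\nabla c|\lesssim c^{1/2}$. Put $b=(1+c)^{1/2}$ and $B=b(x,D)$. Every derivative of
$c$ of positive order is $O(b)$, so the chain rule shows that $\nabla b$ and $1/b$ are
uniform. As $b-1\in\A_c$, the operator $B$ is bounded on $L^2$, though not uniformly
in $j$.

The identities \eqref{commute}, \eqref{taylor} and \eqref{leftright} do not require
$\delta<\rho$, so they apply to $b\in S^0_{0,0}$. They give
\[
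BB^*=\Op(b\tilde b)=I+c(x,D)-\sum_l[x_l,\Op(b\,b_l)],
\]
where $b_l=\int_0^1(\partial_{x_l}b)(x+s(y-x),\xi)\,ds\in\A_c$ is uniform. We expand the
commutators by \eqref{commute} and \eqref{theta}. Because $\nabla b$ and $1/b$ are
uniform, the result can be written as
\begin{equation}\label{square}
BB^*=I+c(x,D)+\sum_{g\in G}\Op(bF_g)\,g,
\end{equation}
with $b=b(x,\xi)$ and uniform amplitudes $F_g\in\A_c$. We claim that every uniform
$F\in\A_c$ satisfies
\begin{equation}\label{claim}
\|\Op(F)\|_{2\to2}+\|\Op(bF)-B\Op(F)\|_{2\to2}\lesssim1.
\end{equation}
Granting this, \eqref{square} yields the required bound:
\[
\re\langle c(x,D)f,f\rangle\ge\|B^*f\|_2^2-C\|B^*f\|_2\|f\|_2-C\|f\|_2^2\ge-C'\|f\|_2^2.
\]

We turn to \eqref{claim}. For $Q,Q'\in\D(1)$ put $W(Q,Q')=(1+d(Q,Q'))^{-N-1}$. This
symmetric matrix has bounded row sums, so it is bounded on $\ell^2$. The estimate for
$\Op(F)$ then follows from Lemma~\ref{aoe}.

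Let $\phi_Q$, $Q\in\D(1)$, be a smooth partition of unity by translates of one function,
with $\supp\phi_Q\subset3Q$. Fourier series in $x$ give
\[
F=\sum_Q\sum_{n\in\Z^N}\phi_{Q,n}(x)F_{Q,n}(y,\xi),\qquad
\phi_{Q,n}(x)=\phi_Q(x)e^{i\langle n,x\rangle}.
\]
Here $\langle n\rangle^MF_{Q,n}$ is uniform for every $M$, with bounds independent of $Q$
and $n$. By \eqref{leftright},
\begin{equation}\label{commsum}
\Op(bF)-B\Op(F)=\sum_{Q,n}[\phi_{Q,n},B]\Op(F_{Q,n}).
\end{equation}
The series converges in norm after multiplication on both sides by indicators of cubes.

Write $\phi_{Q,n}(x)-\phi_{Q,n}(y)=\sum_l(x_l-y_l)\phi_l(x,y)$ by Taylor's formula. Then
$[\phi_{Q,n},B]=\sum_l[x_l,\Op(\phi_lb)]$. After we apply \eqref{commute}, the symbol $b$
occurs only through the uniform amplitudes
$\partial_{\xi_l}b,\ \Theta^\xi_\alpha b\in\A_c$. So Lemma~\ref{aoe} bounds the norm of
$1_{Q_1}[\phi_{Q,n},B]1_{Q_2}$ by $C\langle n\rangle^{2N+2}W(Q_1,Q_2)$. This block
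vanishes unless $Q_1$ or $Q_2$ meets $3Q$. Therefore
\[
\|1_{Q_1}[\phi_{Q,n},B]1_{Q_2}\|_{2\to2}\lesssim\langle n\rangle^{2N+2}W(Q_1,Q)W(Q,Q_2).
\]
Also $\|1_{Q_2}\Op(F_{Q,n})1_{Q_3}\|_{2\to2}\lesssim\langle n\rangle^{-3N-3}W(Q_2,Q_3)$.
Summing over $n,Q,Q_2$, we see that the norms of the blocks of \eqref{commsum} are
dominated by the entries of the matrix $CW^3$. This proves \eqref{claim}, and with it
Theorem~\ref{Garding}.
\end{proof}

\section{Littlewood--Paley Embedding and the Critical Order on $L^p$}

\subsection{Sufficiency of the condition $m\le m_p$}

By \eqref{mult} and Khintchine's inequality, for $1<q<\infty$ and $n\in\Z^N$,
\begin{equation}\label{LP}
\Big\|\Big(\sum_j|e^{i2^{-j}\langle n,D\rangle}f_j|^2\Big)^{1/2}\Big\|_q
\lesssim\langle n\rangle^{\NN+1}\|f\|_q.
\end{equation}
For $q\ge2$, H\"older's inequality and \eqref{LP} with $n=0$ give
\begin{equation}\label{easy}
\sum_j\sum_{P\in\D(\ell_j)}\big(\omega(P)^{\frac1q-\frac12}\|f_j\|_{L^2(P)}\big)^q
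\le\sum_j\|f_j\|_q^q\lesssim\|f\|_q^q.
\end{equation}

To reach the endpoint we need a substitute for \eqref{easy} when $q<2$. For a dyadic cube
$Q$ of side length at least $2^{-j}$, put
\[
\uo_j(Q)=\min\{\omega(I):I\in\D(2^{-j}),\ I\subset Q\}.
\]
The first lemma below is an embedding of Jawerth's type \cite{J}. The second accounts for
the geometry of the root system.

\begin{lemma}\label{embed}
Let $1<q\le2$, $0\le\vartheta<1$ and $t_j=2^{-\lfloor j\vartheta\rfloor}$. Then
\[
\sum_{j\ge0}\sum_{Q\in\D(t_j)}\big(\uo_j(Q)^{\frac1q-\frac12}\|f_j\|_{L^2(Q)}\big)^q
\lesssim\|f\|_q^q.
\]
\end{lemma}

\begin{lemma}\label{count}
Let $\rho<1$ and $p>2$. For all $j\ge0$ and $P\in\D(\ell_j)$,
\[
\sum_{Q\in\D(r_j),\,Q\subset P}\Big(\frac{\omega(P)}{\uo_j(Q)}\Big)^{\frac p2-1}
\lesssim2^{-jpm_p}.
\]
\end{lemma}

We first deduce the boundedness from these lemmas, and then prove them.

\begin{proof}[\bf Proof of the sufficiency in Theorem \ref{Lp}]
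We may take $m=m_p$. We must bound the sum in \eqref{main} by $C\|f\|_p\|u\|_{p'}$.

\emph{Case 1: $\rho=1$.} Here $m=0$, and the coefficients in \eqref{series} for $c=a_j$
are $O(\langle n\rangle^{-M})$ for every $M$, uniformly in $j$. The bound follows from the
Cauchy--Schwarz inequality in $j$, H\"older's inequality and \eqref{LP}.

Now let $\rho<1$, so that $\tau<1$. Below, $P,P'$ run over $\D(\ell_j)$ and $Q$ runs over
$\D(r_j)$. Put $W_j(P,P')=(1+d(P,P')/\ell_j)^{-N-1}$. These matrices are bounded on
$\ell^p$ uniformly in $j$. By \eqref{aj}, Lemma~\ref{aoe} with $M$ large, and
\eqref{doubling},
\begin{equation}\label{blocks}
|\langle a_j(x,D)f_j,u_j\rangle|\lesssim2^{jm}\sum_{P,P'}W_j(P,P')
\Big(\frac{\omega(P')}{\omega(P)}\Big)^{\frac1p-\frac12}\|f_j\|_{L^2(P')}
\sum_{Q\subset P}\|u_j\|_{L^2(Q)}.
\end{equation}

\emph{Case 2: $\rho<1$ and $p\le2$.} We have
\[
\sum_{Q\subset P}\|u_j\|_{L^2(Q)}\le(\ell_j/r_j)^{N/2}\|u_j\|_{L^2(P)},\qquad
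\omega(P')\lesssim(2^j\ell_j)^{\NN}\uo_j(P').
\]
By the definition of $m_p$, $2^{jm}(\ell_j/r_j)^{N/2}(2^j\ell_j)^{\NN(1/p-1/2)}\sim1$.
So \eqref{blocks} is at most a constant times
\[
\sum_{P,P'}W_j(P,P')\big(\uo_j(P')^{\frac1p-\frac12}\|f_j\|_{L^2(P')}\big)
\big(\omega(P)^{\frac1{p'}-\frac12}\|u_j\|_{L^2(P)}\big).
\]
Sum over $j$ and use H\"older's inequality. Then apply Lemma~\ref{embed} to $f$, with
$\vartheta=\rho$, and \eqref{easy} to $u$.

\emph{Case 3: $\rho<1$ and $p>2$.} H\"older's inequality and Lemma~\ref{count} give
\[
2^{jm}\omega(P)^{\frac12-\frac1p}\sum_{Q\subset P}\|u_j\|_{L^2(Q)}\lesssim
\Big(\sum_{Q\subset P}\big(\uo_j(Q)^{\frac1{p'}-\frac12}\|u_j\|_{L^2(Q)}\big)^{p'}\Big)^{1/p'}.
\]
Insert this in \eqref{blocks}, sum over $j$ and use H\"older's inequality again. Then
apply \eqref{easy} to $f$, and Lemma~\ref{embed} to $u$ with $\vartheta=\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{embed}]
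For $I\in\D(2^{-j})$, $j\ge0$, let $c_I=\sup_I|f_j|$, and put
$S=(\sum_Ic_I^21_I)^{1/2}$. Write $f_j=e^{4^{-j}\Delta_\kappa}\tilde f_j$, where
$\F\tilde f_j=e^{4^{-j}|\xi|^2}\varphi_j\F f$. By \eqref{heat},
\[
c_I\lesssim\sum_{g\in G}\mathcal M\tilde f_j(gx)\qquad\text{for }x\in I,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator of the doubling measure
$\omega$. The Fefferman--Stein inequality \cite{GLY} states that $\mathcal M$ is bounded
on $L^q(\ell^2)$. Since \eqref{LP} also holds for the $\tilde f_j$, we get
$\|S\|_q\lesssim\|f\|_q$.

We now use the stopping time argument of Chang and Fefferman \cite{CF}, in the discrete
form in which it appears for the Dunkl measure in \cite[Section 4.2]{T}. For $k\in\Z$ let
$\Omega_k=\{S>2^k\}$ and
\[
\mathcal B_k=\{I:\ \omega(I\cap\Omega_k)>\tfrac12\omega(I)\ge\omega(I\cap\Omega_{k+1})\}.
\]
Every $I$ with $c_I\neq0$ lies in exactly one $\mathcal B_k$. The maximal cubes $J$ of
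$\mathcal B_k$ are disjoint, so $\sum_J\omega(J)\le2\omega(\Omega_k)$. Hence
\begin{equation}\label{energy}
\sum_{I\in\mathcal B_k}c_I^2\omega(I)\le2\int_{(\bigcup J)\setminus\Omega_{k+1}}S^2d\omega
\lesssim4^k\omega(\Omega_k).
\end{equation}

Let $\mathcal P_k$ be the set of pairs $(j,Q)$ such that $Q\in\D(t_j)$ contains some
$I\in\mathcal B_k\cap\D(2^{-j})$. Such an $I$ lies in a maximal cube $J$, of side length
$l(J)\ge2^{-j}$. Apply the reverse doubling estimate in \eqref{doubling} to $I$ and the
dyadic cube $Q\cap J$. This gives
\[
\uo_j(Q)\le\omega(I)\lesssim\big((2^jl(J))^{-N}+(2^jt_j)^{-N}\big)\,\omega(Q\cap J).
\]
We sum first over $Q$, then over the $j$ with $2^jl(J)\ge1$, and finally over $J$. Since
$2^jt_j\ge2^{j(1-\vartheta)}$, both series in $j$ are geometrically convergent, and
\begin{equation}\label{packing}
\sum_{(j,Q)\in\mathcal P_k}\uo_j(Q)\lesssim\sum_J\omega(J)\lesssim\omega(\Omega_k).
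\end{equation}
As $q/2\le1$, the sum in the lemma is at most
\[
\sum_k\sum_{(j,Q)\in\mathcal P_k}\uo_j(Q)^{1-\frac q2}
\Big(\sum_{I\in\mathcal B_k\cap\D(2^{-j}),\ I\subset Q}c_I^2\omega(I)\Big)^{\frac q2}.
\]
By H\"older's inequality, \eqref{energy} and \eqref{packing}, this is
$\lesssim\sum_k2^{kq}\omega(\Omega_k)\sim\|S\|_q^q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Put $s=p/2-1$ and dilate by $2^j$. The cubes $P$ and $Q$ now have side lengths
$\ell=2^j\ell_j$ and $r=2^jr_j$. Choose a point $x_Q$ in a unit dyadic subcube of $Q$ of
least measure. By \eqref{vol}, the quotient in the lemma is comparable to
\[
\ell^N\prod_{\alpha\in R}H(|\alpha(x_Q)|)^{\kappa(\alpha)},\qquad H(t)=\frac{t+\ell}{t+1}.
\]
The function $H$ is nonincreasing.

Fix $\nu\ge1$. Choose a basis $\alpha_1,\dots,\alpha_{N_\nu}$ of $Y_\nu$ successively:
$\alpha_k$ minimizes $|\alpha(x_Q)|$ among the roots of $R_\nu$ outside the span of
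$\alpha_1,\dots,\alpha_{k-1}$. The numbers $H_k=H(|\alpha_k(x_Q)|)$ are then
nonincreasing. Let $K_k$ be the sum of $\kappa$ over the roots in the span of
$\alpha_1,\dots,\alpha_k$, with $K_0=0$. By irreducibility,
\[
\sum_{\alpha\in R_\nu}\kappa(\alpha)\alpha(v)^2=\frac{2\gamma_\nu}{N_\nu}|v|^2,\qquad v\in Y_\nu.
\]
Taking the trace of this form on that span gives $K_k\le k\gamma_\nu/N_\nu$, with equality
for $k=N_\nu$. Summation by parts in the logarithms now yields
\[
\prod_{\alpha\in R_\nu}H(|\alpha(x_Q)|)^{\kappa(\alpha)}
\le\prod_kH_k^{K_k-K_{k-1}}\le\prod_kH_k^{\gamma_\nu/N_\nu}.
\]

These bases, together with a fixed basis of $Y_0$, form a basis $v_1,\dots,v_N$ of
$\R^N$. Only finitely many such bases occur, so it suffices to sum over the cubes $Q$
that produce a given one. The map $Q\mapsto(\lfloor\langle v_k,x_Q\rangle/r\rfloor)_k$
into $\Z^N$ has fibers of bounded size, and each of its coordinates takes $O(\ell/r)$
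values. If a coordinate equals $n$, the corresponding value of $H$ is at most $\ell$ for
$n\in\{0,-1\}$, and is $O(1+\ell/(r|n|))$ otherwise.

The sum is therefore bounded by $C\ell^{sN}$ times a product of $N$ one-dimensional sums.
For $v_k\in Y_\nu$ and $z=s\gamma_\nu/N_\nu$, the corresponding sum is at most a constant
times
\[
\ell^z+\frac\ell r+\sum_{1\le n\le\ell/r}\Big(\frac\ell{rn}\Big)^z
\lesssim\max\Big(\ell^z,\frac\ell r\Big).
\]
When $z=1$, the last step uses $\log(2\ell/r)\lesssim1+j\lesssim2^{j(1-\tau)}\le r$.
Altogether the sum in the lemma is
\[
\lesssim\ell^{sN}\prod_\nu\max\big(\ell^{s\gamma_\nu},(\ell/r)^{N_\nu}\big)\sim2^{-jpm_p},
\]
because $\ell^s\sim2^{jp\theta_p}$ and $\ell/r\sim2^{j(\delta-\rho)_+}$.
\end{proof}

\subsection{Necessity of the condition $m\le m_p$}

Fix $\mathcal J\subset\{0,\dots,\bar\nu\}$, and put
$X=\bigoplus_{\nu\in\mathcal J}Y_\nu$ and $\gamma=\sum_{\nu\in\mathcal J}\gamma_\nu$. Let
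$\Sigma$ be a closed ball of $X$ on which no root of $R\cap X$ vanishes; if $X=\{0\}$,
take $\Sigma=\{0\}$. Let $\chi\ge0$ be a nonzero $G$-invariant function in
$C_c^\infty(\R^N\setminus\{0\})$ whose support meets no reflecting hyperplane.

The next lemma is a variant of the asymptotics of R\"osler and de Jeu \cite{RJ}, and we
prove it with their system of differential equations. For upper bounds that remain
uniform near the walls, see \cite{CLWW,L}.

\begin{lemma}\label{kernel}
Uniformly for $x\in\Sigma$, $\xi\in\supp\chi$ and $t\ge1$,
\[
\sum_{g\in G}|E(itx,g\xi)|^2\sim t^{-\gamma},\qquad
|\partial_\xi^\beta E(itx,\xi)|\le C_\beta t^{|\beta|-\gamma/2}.
\]
\end{lemma}

\begin{proof}
Put $\Phi_g(t)=t^{\gamma/2}E(itx,g\xi)$. Roots outside $X$ vanish at $x$, so the equation
defining $E$ gives
\[
\Phi_g'=i\langle x,g\xi\rangle\Phi_g+
\frac1t\sum_{\alpha\in R_+\cap X}\kappa(\alpha)\Phi_{\sigma_\alpha g}.
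\]
For $\alpha\in R_+\cap X$ let $P_{\alpha,g}=\Phi_g\overline{\Phi_{\sigma_\alpha g}}$. Then
\[
(|\Phi|^2)'=\frac2t\re\sum_{\alpha,g}\kappa(\alpha)P_{\alpha,g},\qquad
P_{\alpha,g}'=i\alpha(x)\alpha(g\xi)P_{\alpha,g}+O(|\Phi|^2/t).
\]
The numbers $|\alpha(x)\alpha(g\xi)|$ are bounded below. Hence
\[
\mathcal E=|\Phi|^2-\frac2t\re\sum_{\alpha,g}\frac{\kappa(\alpha)P_{\alpha,g}}{i\alpha(x)\alpha(g\xi)}
\]
satisfies $\mathcal E\sim|\Phi|^2$ and $\mathcal E'=O(t^{-2}\mathcal E)$ for $t\ge t_0$,
with $t_0\ge1$ fixed. So $|\Phi(t)|\sim|\Phi(t_0)|$ for $t\ge t_0$.

Since $E(0,\xi)=1$, we have $|\Phi(t_1)|\sim1$ for a small fixed $t_1<1$. Gronwall's
inequality then gives $|\Phi|\sim1$ on $[t_1,t_0]$. This proves the first estimate.

On $\supp\chi$, the Dunkl equations in $\xi$ express the first derivatives of the
functions $E(itx,g\xi)$ as linear combinations of the same functions. The coefficients are
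smooth, and they and their derivatives are $O(t)$. The second estimate follows by
induction on $|\beta|$.
\end{proof}

\begin{proof}[\bf Proof of the necessity in Theorem \ref{Lp}]
Suppose that all operators with symbols in $S^m_{\rho,\delta}$ are bounded on $L^p$. By
the closed graph theorem, $\|a(x,D)\|_{p\to p}\lesssim\|a\|_{(k)}$ for some $k$. We test
this inequality on symbols with random signs.

For $\lambda\ge1$ put $\ell=\lambda^{1-\rho}$ and $r=\lambda^{1-\delta}$. Let
$\zeta\in\{1,\,1+i\ell\}$, and define $f$ by $\F f(\xi)=e^{-\zeta|\xi|^2}$. Then
$f(x)=(2\zeta)^{-\NN/2}e^{-|x|^2/(4\zeta)}$, so
\[
\|f\|_p\sim|\zeta|^{\NN(1/p-1/2)}.
\]
For $z\in\ell\Sigma$ put
\[
w_z(\xi)=\ell^{\gamma/2}\chi(\xi)e^{\zeta|\xi|^2}E(-iz,\xi),\qquad u_z=w_z(D)f.
\]
Lemma~\ref{kernel} gives $|\partial^\beta w_z|\lesssim\ell^{|\beta|}$. By the invariance
of $\chi$, it also gives
\[
u_z(z)=\ell^{\gamma/2}\int\chi(\xi)|E(iz,\xi)|^2d\omega(\xi)\sim\ell^{-\gamma/2}.
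\]
Since $\F u_z$ is uniformly bounded and supported in $\supp\chi$, we can write
$u_z=e^{\Delta_\kappa}v_z$ with $\|v_z\|_2\lesssim1$. Also $V(z,1)\sim\ell^\gamma$ by
\eqref{vol}. So \eqref{heat} and the Cauchy--Schwarz inequality give
$|u_z(x)-u_z(z)|\lesssim|x-z|\ell^{-\gamma/2}$ for $|x-z|<1$. Hence, for a fixed
$c_0<1/2$,
\begin{equation}\label{bump}
\int_{B(z,c_0)}|u_z|^pd\omega\gtrsim\ell^{\gamma(1-p/2)}.
\end{equation}

Let $Z\subset\ell\Sigma$ be a nonempty $1$-separated set, and let
$n_Z=\sup_x\#(Z\cap B(x,2r))$. With independent random signs $\epsilon_z$, put
\[
c(x,\xi)=n_Z^{-1/2}\sum_{z\in Z}\epsilon_z\,\psi_0\Big(\frac{x-z}r\Big)w_z(\xi).
\]
Khintchine's inequality and \eqref{bump} give
\begin{equation}\label{lower}
\big(\mathbb E\|c(x,D)f\|_p^p\big)^{1/p}\gtrsim n_Z^{-1/2}(\#Z)^{1/p}\ell^{\gamma(1/p-1/2)}.
\end{equation}

For an upper bound, consider $c_1(x,\xi)=c(rx,\xi/\ell)$. It is supported in a fixed set
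of Lebesgue measure $O(\lambda^{2N})$. At each point, each of its derivatives is a
Rademacher sum whose coefficients have bounded $\ell^2$ norm. For $q>\max(2N,p)$,
Khintchine's inequality and the Sobolev embedding on $\R^{2N}$ therefore give
$\mathbb E\|c_1\|^q_{C^k}\le C_q\lambda^{2N}$.

The symbol
$a(x,\xi)=\lambda^mc(\lambda x,\xi/\lambda)=\lambda^mc_1(\lambda^\delta x,\lambda^{-\rho}\xi)$
is supported where $|\xi|\sim\lambda$, so $\|a\|_{(k)}\lesssim\|c_1\|_{C^k}$. By dilation,
$\|a(x,D)\|_{p\to p}=\lambda^m\|c(x,D)\|_{p\to p}$. Comparing with \eqref{lower}, we find
\begin{equation}\label{test}
n_Z^{-1/2}(\#Z)^{1/p}\ell^{\gamma(1/p-1/2)}
\le C_q\lambda^{-m+2N/q}|\zeta|^{\NN(1/p-1/2)}.
\end{equation}
We let $\lambda\to\infty$, and then $q\to\infty$, with the following choices.

\emph{Case 1: $p\le2$.} Take $X=\R^N$, so that $\gamma=\NN-N$. Take $\zeta=1$, and let
$Z$ be a maximal $1$-separated subset of $\ell\Sigma$. Then $\#Z\sim\ell^N$ and
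$n_Z\lesssim\min(r,\ell)^N$. So \eqref{test} gives
$m\le-\NN\theta_p-\frac N2(\delta-\rho)_+=m_p$.

\emph{Case 2: $p>2$.} Take $\zeta=1+i\ell$, and let $Z$ be a maximal $r$-separated subset
of $\ell\Sigma$. Then $n_Z\sim1$ and $\#Z\gtrsim\max(1,\ell/r)^{\dim X}$. So \eqref{test}
gives
\[
m\le-N\theta_p-\sum_{\nu\notin\mathcal J}\gamma_\nu\theta_p
-\sum_{\nu\in\mathcal J}\frac{N_\nu}p(\delta-\rho)_+.
\]
The minimum of the right side over $\mathcal J$ is $m_p$. This finishes the proof of
Theorem~\ref{Lp}.
\end{proof}

\subsection{Elliptic regularity}

\begin{proof}[\bf Proof of Corollary \ref{elliptic}]
Here $\rho=1$ and $\eta=1-\delta$. Operators in $\Psi^0$ are bounded on $L^p$ by
Theorem~\ref{Lp}. Since $\Lambda^{s/2}\in\Psi^s$, Theorem~\ref{calculus} shows that
$\Psi^{m'}$ maps $W^{s,p}$ to $W^{s-m',p}$ for all real $s$ and $m'$.

For small $\epsilon$, the symbol $b=(1-\psi_0(\epsilon\xi))/a$ belongs to
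$S^{-m}_{1,\delta}$. By Theorem~\ref{calculus}, $b(x,D)a(x,D)=I-P$ with
$P\in\Psi^{-\eta}$. Thus
\[
u=(I+P+\dots+P^{n-1})\,b(x,D)a(x,D)u+P^nu.
\]
The first term lies in $W^{s+m,p}$, and so does the second once $t+n\eta\ge s+m$.
\end{proof}

\end{document}
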